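\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathscr L}
\newcommand{\cR}{\mathscr R}

\title{The first edge codes adic systems of Pascal shape with arbitrary orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frick, Petersen, and Shields proved that for every ordering of the Pascal graph the coding of adic orbits by the first three edges is essentially faithful, and they asked whether the first edge is enough. We prove that it is. In fact, for each ordering the subshifts obtained from the first $k$ edges, $k=1,2,\dots$, are all topologically conjugate. The coding by the first edge remains essentially faithful, again for every ordering, when the edges of the Pascal graph are given arbitrary positive multiplicities, as in the Euler and reverse Euler graphs. These are the polynomial shape diagrams of degree one in two variables. In contrast, for every $d\geq 3$ we construct an ordered polynomial shape diagram of degree $d$ in two variables whose coding by the first edge is not essentially faithful.
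\end{abstract}

\maketitle

\section{Introduction}

An ordering of the edges of a Bratteli diagram defines an adic transformation on its path space. Recording the first $k$ edges of the successive points of an orbit turns a path into a sequence on a finite alphabet, its $k$-coding. The coding is \emph{essentially faithful} if it is one-to-one on a set that has full measure for every fully supported ergodic invariant probability measure; the system can then be studied as a subshift. For diagrams of bounded width there are general results on this question, such as the dichotomy of Downarowicz and Maass \cite{DM} and the recognizability theorems of Berth\'e, Steiner, Thuswaldner, and Yassawi \cite{BSTY}. The Pascal graph is a basic example to which they do not apply.

M\'ela and Petersen \cite{MP} showed that the $1$-coding of the Pascal system with its left-to-right ordering is essentially faithful, and Frick \cite{Frick} extended this to the limited scope systems, which are also ordered from left to right. For an arbitrary ordering of the Pascal graph, Frick, Petersen, and Shields \cite[Theorem 3.4]{FPS1} proved that the $3$-coding is essentially faithful, and they asked whether the same holds for the $1$-coding \cite[Question 7.1]{FPS1}. They later proved \cite{FPS2} that for every ordered diagram of polynomial shape some $k$-coding is essentially faithful; the value given there for the Pascal graph is still $k=3$.

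Here we answer their question affirmatively (Theorem \ref{thm:pascal}). More is true: for every ordering of the Pascal graph, the first $k$ edges of a path can be read from a bounded window of its $1$-coding, so that all of the associated subshifts are topologically conjugate (Corollary \ref{cor:conj}). We also prove that the $1$-coding is essentially faithful for every ordering of every diagram obtained from the Pascal graph by assigning positive multiplicities to its edges, with no restriction on the multiplicities (Theorem \ref{thm:shape}). This class includes the Euler graph \cite{BKPS} and the reverse Euler graph \cite{Frick}. It consists of the polynomial shape diagrams of degree one in two variables, and one might expect the result to hold in all degrees. It does not: it fails in every degree $d\geq3$ (Theorem \ref{thm:counter}). We do not settle the case of degree two, or that of more than two variables.

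The arguments of \cite{FPS1,FPS2} take the first level at which two factorizations of a coding differ and follow the disagreement across that level. This gives a contradiction only if the level has enough vertices. We work instead far from the root, along one side of the diagram. In Section \ref{sec:boundary} we show that the blocks belonging to the vertices $(x,1)$, for large $x$, can be located in the coding, and in Section \ref{sec:main} we recover all other blocks from them. Section \ref{sec:counter} contains the counterexamples, and the last section collects some remarks and questions.

\section{Systems of Pascal shape}

Our notation is based on that of \cite{FPS1}. A diagram has \emph{Pascal shape} if its vertices are the pairs $(x,y)$ of nonnegative integers, there is a finite positive number of edges from $(x,y)$ to each of $(x+1,y)$ and $(x,y+1)$, and there are no other edges. The \emph{level} of $(x,y)$ is $x+y$. The Pascal graph is the case in which there are no multiple edges.

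Fix such a diagram and an \emph{ordering} $\xi$, that is, a linear order on the edges entering each vertex. Let $X$ be the space of infinite paths from $(0,0)$. Two paths that eventually coincide are compared by the last edges at which they differ, and the adic transformation $T$ sends each nonmaximal path to its successor. Let $X'_\xi$ be the union of the orbits of the minimal and maximal paths. The \emph{$k$-coding} $\omega_k(\gamma)$ of a path $\gamma$ is the sequence whose $t$-th term consists of the first $k$ edges of $T^t\gamma$; it is two-sided when $\gamma\notin X'_\xi$. The subshift $\Sigma_k$ consists of the two-sided sequences all of whose finite blocks appear in $k$-codings. A measure is \emph{invariant} if it gives the same mass to any two cylinder sets that end at the same vertex.

Let $X^*_\xi$ be the set of paths in $X\setminus X'_\xi$ along which both coordinates tend to infinity. The following fact is in \cite{FPS2}; we include the short proof.

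\begin{prop}\label{prop:full}
The set $X^*_\xi$ has full measure for every fully supported ergodic invariant probability measure.
\end{prop}

\begin{proof}
The set of paths along which $y\leq k$ is invariant and misses a cylinder set, so it is null, and the same holds with $x$ in place of $y$. At least $n$ paths lead from the root to each vertex of level $n$ with $x,y\geq1$. Hence the paths that are minimal down to such a vertex have total measure at most $1/n$. Thus the minimal paths form a null set, as do the maximal paths and the orbits of both.
\end{proof}

Suppose that we merge the edges from the root to $(1,0)$ into one edge, and likewise those to $(0,1)$. The $1$-coding of a path determines both its first edge and the $1$-coding of its image in the merged diagram. So in studying faithfulness we may and do assume that just two edges leave the root. We call the edge to $(1,0)$ $a$ and the edge to $(0,1)$ $b$. The \emph{basic blocks} are the words defined by $B(1,0)=a$, $B(0,1)=b$, and $B(v)=B(u_1)\cdots B(u_m)$, where $u_1,\dots,u_m$ are the sources of the edges into $v$, listed in order.

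We use a variant of the consistent factoring schemes of \cite{FPS1}. A \emph{scheme} $P$ consists of a partition of $\Z$ into finite intervals for each $n\geq1$, with each interval labeled by a vertex of level $n$. The labeled intervals are called \emph{tiles}. We require that the tiles of level $1$ be single points, and that a tile of level $n+1$ labeled $v$ be the union of consecutive tiles of level $n$ labeled $u_1,\dots,u_m$ as above; it is their \emph{parent}. The tiles of level $1$ give a sequence in $\{a,b\}^{\Z}$, the \emph{spelling} of $P$, and each tile labeled $v$ carries the word $B(v)$. An occurrence of $B(v)$ in the spelling need not be a tile.

The tiles that contain a position $t$ determine a path $\gamma_t\in X$, and they are determined by it. In this way the schemes form a compact shift-invariant subset of $X^{\Z}$. Each $\gamma\in X\setminus X'_\xi$ has a scheme with $\gamma_t=T^t\gamma$, whose spelling is $\omega_1(\gamma)$. We call a scheme
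\begin{itemize}
\item \emph{proper} if both coordinates tend to infinity along every $\gamma_t$;
\item \emph{regular} if every $\gamma_t$ reaches a vertex with $x,y\geq1$;
\item \emph{tame} if it is a limit of regular schemes.
\end{itemize}
Each property implies the next, and the tame schemes form a compact set. The scheme of a path in $X^*_\xi$ is proper. When two schemes are being compared, a tile that belongs to both is called \emph{shared}.

Reversing the order at every vertex reverses all basic blocks and reflects all schemes. We refer to this symmetry as \emph{reversal}. All constants below may depend on the ordered diagram, but not on the schemes.

\section{Recognizing blocks near the boundary}\label{sec:boundary}

For $x\geq0$ write
\[
C_x=B(x,1),\qquad E_x=B(x,2),\qquad G_x=B(x,3).
\]
A tile labeled $(x,1)$ is called a $C_x$-tile, and similarly for $E_x$ and $G_x$. We have $C_0=b$, and $C_{x+1}$ is a concatenation of at least one copy of $C_x$ and at least one further letter $a$. Let $N_x$ be the number of $b$'s in $C_x$, and let $f_x$ be the number of $a$'s divided by $N_x$. Then
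\begin{equation}\label{eq:f}
f_0<f_1<f_2<\cdots .
\end{equation}
Let $p_x$ and $q_x$ be the lengths of the initial and final runs of $a$'s in $C_x$. They are nondecreasing in $x$, with limits $p_\infty,q_\infty\leq\infty$.

In a scheme, an \emph{atom} of index $x$ is a $C_x$-tile whose parent is an $E_x$-tile, and a \emph{molecule} of index $x$ is an $E_x$-tile whose parent is a $G_x$-tile. The \emph{index} of a letter $b$ is the supremum of the $x$ for which it lies in a $C_x$-tile. A $b$ of finite index lies in an atom of that index. A \emph{core} is an $E_0$-tile, so the cores consist of the $b$'s of index $0$.

A \emph{gap} is the run of $a$'s, possibly empty, between two consecutive $b$'s. In a regular scheme every $a$ lies in some $C_x$-tile, and therefore:
\begin{enumerate}
\item[(G)] Two consecutive $b$'s of indices $i$ and $j$ either lie in a common $C_x$-tile, in which case $i=j$, or are separated by a gap of length $q_i+p_j$.
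\end{enumerate}
In particular, two consecutive $b$'s of finite index lie in the same atom or in adjacent atoms. This last property passes to limits, so it holds in tame schemes.

\emph{For the rest of this section we assume that $p_\infty+q_\infty=\infty$.} This always holds for the Pascal graph, where $p_x+q_x=x$. The other case is treated in Lemma \ref{lem:bounded}.

\begin{lem}\label{lem:index}
For every $K$ there is $M$ such that, in every tame scheme, each $b$ in an occurrence of the word $C_M$ has index at least $K$.
\end{lem}

\begin{proof}
For a given occurrence the assertion involves only finitely many positions and levels, so it is enough to consider regular schemes.

Suppose first that only one of $p_\infty,q_\infty$ is infinite; by reversal we may assume that $q_\infty<\infty$. Choose $x>K$ with $q_x=q_\infty$ and $p_x>p_{x-1}$, and then $M\geq x$ with $p_M>|C_x|+q_\infty$. The word $C_M$ is a concatenation of copies of $C_x$ and letters $a$. We show that in any occurrence all of these copies are tiles. By (G), the run of $a$'s before a $b$ of index less than $x$ is shorter than $p_M$, and so is every gap inside $C_x$. Hence the first $b$ of the occurrence is the first $b$ of a $C_x$-tile, and the first copy is a tile. Now suppose that some copy other than the last is a tile. The gap after its last $b$ has length at least $q_x+p_x>q_\infty+p_{x-1}$. By (G) the next $b$ has index at least $x$, so the next copy is a tile.

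Suppose next that $p_\infty=q_\infty=\infty$ and that $N_x\leq N$ for all $x$. Put $n=N+K+2$ and choose $M$ with $p_M,q_M>2|C_n|$. Assume that some $b$ in an occurrence of $C_M$ has index less than $K$. Let $(x,y)$ be the first vertex on the path of this $b$ with $x\geq1$ and $x+y\geq n$. Then $x\leq n$ and $y\geq2$. The corresponding tile is a union of atoms of index at most $n$, so its runs of $a$'s have length at most $2|C_n|$. But it contains at least $\binom{x+y-1}{x}\geq n-1>N$ letters $b$. So it contains a $b$ outside the occurrence, and hence the whole initial or final run of $a$'s of the occurrence. This is a contradiction.

Suppose finally that $p_\infty=q_\infty=\infty$ and $N_x\to\infty$. Whenever $N_{x+1}>N_x$, the word $C_{x+1}$ has a gap of length at least $p_x+q_x$. So we can choose $K<k_1<k_2<k_3<M$ such that $p_{k_1}>p_K$, $q_{k_1}>q_K$, some gap in $C_{k_2}$ is longer than $2|C_{k_1}|$, and
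\[
p_{k_3},q_{k_3}>|C_{k_2}|,\qquad p_M,q_M>|C_{k_3}|.
\]
Assume that some $b$ in an occurrence of $C_M$ has index less than $K$, and fix a copy of $C_{k_2}$ in this occurrence that contains it.

We claim that if two consecutive $b$'s of the copy have indices $i$ and $j$, then $q_j\leq q_i$. This is clear if $i=j$. Otherwise the gap between them has length $q_i+p_j\leq|C_{k_2}|$. Thus $j<k_3$, and the second letter is the first $b$ of an atom $C_j$. Since $q_M>|C_j|$, all the $b$'s of this atom belong to the occurrence of $C_M$. Let $U$ be the list of the $N_j-1$ gap lengths in $C_j$. The list of gap lengths in $C_M$ has the form $U,g_1,U,g_2,\dots,U$, with every $g_s\geq p_j+q_j$. Any $N_j$ consecutive terms of it therefore have sum at least $\sum U+p_j+q_j$. Applying this to our gap and the $N_j-1$ gaps of the atom gives $q_i+p_j\geq p_j+q_j$, which proves the claim.

By reversal we also have $p_i\leq p_j$. Moving right and left from the given $b$, we find that every $b$ in the copy has index less than $k_1$. Then no gap in the copy is longer than $2|C_{k_1}|$, contrary to the choice of $k_2$.
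\end{proof}

For $x\geq1$, an $E_x$-tile is a union of $E_{x-1}$-tiles and atoms of index $x$, with at least one of each. Let $l_x$ and $r_x$ be the numbers of these atoms before the first $E_{x-1}$-tile and after the last one. Put
\[
L_x=C_x^{l_x}\cdots C_2^{l_2}C_1^{l_1},\qquad R_x=C_1^{r_1}C_2^{r_2}\cdots C_x^{r_x},
\]
\[
\cL=\{x:l_x>0\},\qquad \cR=\{x:r_x>0\}.
\]
Thus $L_x$ lists the atoms of an $E_x$-tile that precede its first core, and $R_x$ lists those that follow its last core. We write $L_\infty$ and $R_\infty$ for the corresponding products over all indices. Fix $K_0\geq1$ larger than every element of $\cL$ if $\cL$ is finite, and larger than every element of $\cR$ if $\cR$ is finite.

\begin{lem}\label{lem:end}
Suppose that $\cR$ is infinite. For every $K$ there is $M\geq K$ such that, if $P$ and $Q$ are tame schemes with the same spelling and $x\geq M$, then the last $E_K$-tile inside each $E_x$-tile of $P$ is shared.
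\end{lem}

\begin{proof}
Otherwise there are counterexamples with $x\to\infty$. Shift each one so that the last core of the $E_x$-tile ends at $0$, and pass to a limit. We obtain tame schemes $P,Q$ with the same spelling such that the atoms of $P$ to the right of $0$ are those listed by $R_\infty$, while $Q$ has no $E_K$-tile whose last core ends at $0$.

The indices in $P$ of the $b$'s to the right of $0$ are finite and tend to infinity. By Lemma \ref{lem:index}, applied to both schemes, the same is true in $Q$. So $Q$ has no cores beyond some position, and it has atoms of arbitrarily large index $i$ beyond that position. Each of these lies in an $E_i$-tile, which contains a core. It follows that $Q$ has a rightmost core, and that this is the last core of an $E_i$-tile for every $i$. In particular it is followed by the word $R_\infty$, and it does not end at $0$. Hence $R_\infty$ equals a nontrivial shift of itself and is periodic. This is impossible, since it contains infinitely many $b$'s and arbitrarily long runs of $a$'s.
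\end{proof}

A \emph{bridge} of a tame scheme is the interval between two consecutive cores, provided that it contains no $b$ of infinite index. It is a union of atoms. Let $j$ be the supremum of the $x$ such that the left core is the last core of an $E_x$-tile, and let $j'$ be the supremum of the $x$ such that the right core is the first core of an $E_x$-tile. We call $(j,j')$ the \emph{type} of the bridge. The bridge is \emph{inner} if the two cores lie in a common $E_x$-tile, and \emph{outer} otherwise. For an inner bridge $j=j'<\infty$. The atoms of a bridge are listed by
\begin{equation}\label{eq:bridge}
R_jC_{j+1}^mL_j\ \text{ for some }m\geq0\quad\text{(inner)},\qquad\qquad R_jL_{j'}\quad\text{(outer)}.
\end{equation}
If $\cL$ and $\cR$ are both infinite, then $j$ and $j'$ are finite, and an outer bridge runs between two adjacent molecules of indices $j$ and $j'$.

\begin{lem}\label{lem:bridge}
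Let $P$ and $Q$ be tame schemes with the same spelling. Suppose that two shared cores bound a bridge of type $(j,j')$ in $P$ and a bridge of type $(k,k')$ in $Q$, and that the two schemes divide it into atoms differently. Then the bridge is outer in both schemes, and $|R_j|\neq|R_k|$. If $|R_j|>|R_k|$, then $j>j'$, $k<k'$, and
\begin{equation}\label{eq:alt}
\cR\cap(j',k']\neq\emptyset\quad\text{or}\quad\cL\cap(k,j]\neq\emptyset .
\end{equation}
\end{lem}

\begin{proof}
In a nonempty product of words $C_i$, the ratio of the number of $a$'s to the number of $b$'s is a weighted mean of the $f_i$. So \eqref{eq:f} implies the following.
\begin{enumerate}
\item[(F)] If two products of words $C_i$ are equal, and no index in the first exceeds any index in the second, then they have the same factors.
\end{enumerate}

Suppose that the bridge is inner in one scheme, say $P$. If it is also inner in $Q$, we may assume that $j\leq k$. In the two products \eqref{eq:bridge}, cancel $R_{\min(j,k)}$ on the left and $L_{\min(j,k')}$ on the right. The remaining indices are at most $j+1$ for $P$ and at least $j+1$ for $Q$. By (F) the atoms agree, contrary to hypothesis.

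So $R_jL_{j'}=R_kL_{k'}$, and $|R_j|\neq|R_k|$ because the atoms differ. Suppose that $|R_j|>|R_k|$. Then $R_j=R_kI$ and $L_{k'}=DL_{j'}$, where $I$ has indices in $\cR\cap(k,j]$, $D$ has indices in $\cL\cap(j',k']$, and $I$ and $D$ are different factorizations of one nonempty word. Writing $\max$ and $\min$ for the extreme indices, we get from (F) that
\[
j\geq\max I>\min D>j',\qquad k'\geq\max D>\min I>k .
\]
If no index of $I$ lies in $(j',k']$, then $\max I>k'$ and $\min I\leq j'$. In that case $(j',k']\subset(k,j]$, so the indices of $D$ lie in $(k,j]$. This proves \eqref{eq:alt}.
\end{proof}

For the rest of the section, $P$ and $Q$ are tame schemes with the same spelling. Lemmas \ref{lem:index} and \ref{lem:end}, together with reversal, give a function $\phi$ with $\phi(K)>K$ and the first two of the following properties.
\begin{enumerate}
\item[(P1)] A $b$ of index at least $\phi(K)$ in one scheme has index at least $K$ in the other. In particular, the same $b$'s have infinite index in both.
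\item[(P2)] Consider an $E_x$-tile of either scheme with $x\geq\phi(K)$. Its last $E_K$-tile is shared if $\cR$ is infinite, and its first $E_K$-tile is shared if $\cL$ is infinite.
\item[(P3)] If a bridge of one scheme runs from the last core of a shared $E_{\phi(1)}$-tile to the first core of another, then it is also a bridge of the other scheme.
\end{enumerate}
Property (P3) follows from (P1): the $b$'s of the bridge outside the two shared tiles have finite index greater than $\phi(1)$ in the first scheme, and so finite positive index in the second.

\begin{lem}\label{lem:inner}
Suppose that $\cL$ or $\cR$ is infinite. There is $M_1>\phi(\phi(1))$ such that, inside any $E_x$-tile of either scheme with $x\geq M_1$, every $E_1$-tile is shared, and every bridge is a bridge of the other scheme with the same atoms.
\end{lem}

\begin{proof}
We may assume that $\cR$ is infinite and that the tile belongs to $P$. Choose $K\in\cR$ with $K\geq\phi(\phi(1))$, and put $M_1=\phi(K)$. By (P2) the last $E_K$-tile in the given tile is shared. We proceed to the left.

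Let $\tau'$ and $\tau$ be successive $E_K$-tiles in the given tile, with $\tau'$ on the left, and suppose that $\tau$ is shared. The bridge from the last core of $\tau'$ to the first core of $\tau$ is inner in $P$, of type $(j,j)$ with $j\geq K$. By (P2) the last $E_{\phi(1)}$-tile in $\tau'$ is shared. So by (P3) this is also a bridge of $Q$, and by Lemma \ref{lem:bridge} it has the same atoms in $Q$.

Let $(k,k')$ be its type in $Q$. Since $\tau$ is shared, $k'\geq K$. If $k<K$, then the bridge is outer in $Q$ and has $l_K$ atoms of index $K$, whereas in $P$ it has $r_K+l_K>l_K$ of them. Hence $k\geq K$, which means that $\tau'$ is shared.

By induction all the $E_K$-tiles in the given tile are shared, and the bridges between them have the same atoms in both schemes. This proves the Lemma.
\end{proof}

Call an atom \emph{bad} if it is an atom of only one of the two schemes.

\begin{lem}\label{lem:bad}
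Suppose that $\cL$ or $\cR$ is infinite. For every $K$ there is $M$ with the following property. If a bad atom has index at least $M$, then $\cL$ and $\cR$ are both infinite, and the atom lies between two shared cores that bound an outer bridge in each scheme. Moreover, all four entries of the two types are at least $K$.
\end{lem}

\begin{proof}
We may assume that $K\geq\max(K_0,M_1)$. Put $M=\phi(\phi(\phi(K)))$. Let $\alpha$ be a bad atom of index $x\geq M$, say in $P$. By Lemma \ref{lem:inner} it does not lie between two cores of its parent $E_x$-tile. By reversal we may assume that it follows the last core $\kappa$ of that tile. Then $x\in\cR$, so $\cR$ is infinite.

Since $\alpha$ is bad, $\kappa$ is not the last core of an $E_x$-tile of $Q$. By (P2) there is therefore a largest $k$ such that $\kappa$ is the last core of an $E_k$-tile $\tau$ of $Q$, and $\phi(\phi(K))\leq k<x$. Suppose that the parent of $\tau$ in $Q$ were an $E_{k+1}$-tile. Then $\kappa$ would be followed by a bridge inside that tile. By Lemma \ref{lem:inner} this would be a bridge of $P$ with the same atoms, and $\alpha$ would be one of them. So $\tau$ is a molecule of $Q$.

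The first $b$ after $\tau$ has index in $(k,x]$ in $P$. By (P1) its index $i$ in $Q$ is finite and at least $\phi(K)$. The $E_i$-tile $\varepsilon$ of $Q$ that contains this $b$ is disjoint from the molecule $\tau$, so it begins with an atom of index $i$. Thus $i\in\cL$, and $\cL$ is infinite. By (P2) the first $E_K$-tile in $\varepsilon$ is shared, and so is the last $E_K$-tile in $\tau$.

By (P3), the bridge of $Q$ from $\kappa$ to the first core of $\varepsilon$ is also a bridge of $P$. It contains $\alpha$, so it is outer in both schemes by Lemma \ref{lem:bridge}. The two shared $E_K$-tiles give the bound on the types.
\end{proof}

\begin{prop}\label{prop:atoms}
If $p_\infty+q_\infty=\infty$, then there is $M$ such that any two tame schemes with the same spelling have the same atoms of index at least $M$.
\end{prop}

\begin{proof}
Suppose first that $\cL$ and $\cR$ are finite. Every atom of index $x\geq K_0$ then lies in the middle part $C_x^m$ of an inner bridge $R_\infty C_x^mL_\infty$, whose other atoms have index less than $K_0$. Take such a middle part in $P$ with $x\geq\phi(\phi(K_0))$. By (P1) its $b$'s have finite index at least $\phi(K_0)$ in $Q$. Being consecutive, they lie in a single middle part $C_{x'}^{m'}$ of $Q$. By the same argument, all the $b$'s of $C_{x'}^{m'}$ lie in $C_x^m$. Counting $b$'s outward to the nearest cores, we see that the two bridges occupy the same interval. Hence $C_x^m=C_{x'}^{m'}$, and $x=x'$ by \eqref{eq:f}. So the atoms agree.

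Now suppose that $\cL$ or $\cR$ is infinite. Let $M_2$ be given by Lemma \ref{lem:bad} for $K=1$, and let $M$ be given by the same lemma for $K=\max(M_1,M_2)$. Assume that there is a bad atom of index at least $M$. Then $\cL$ and $\cR$ are infinite, and the atom lies in an outer bridge of type $(j,j')$ in $P$ and $(k,k')$ in $Q$, with all four entries at least $\max(M_1,M_2)$. We may assume that $|R_j|>|R_k|$. Reversal followed by an exchange of $P$ and $Q$ preserves this assumption and exchanges the two alternatives in \eqref{eq:alt}. So by Lemma \ref{lem:bridge} we may assume that
\[
j>j'\quad\text{and there is } i\in\cR \text{ with } j'<i\leq k'.
\]

In $P$ the bridge joins a molecule of index $j$ to one of index $j'$. The parent of the latter is a $G_{j'}$-tile. This is a union of molecules of index at most $j'$, so it must begin where the molecule of index $j$ ends. Now $G_0$ begins with $E_0$, and for $x\geq1$ the block $G_x$ begins with some number, possibly zero, of copies of $E_x$, followed by $G_{x-1}$. Hence our $G_{j'}$-tile begins with consecutive molecules $\tau_1,\dots,\tau_s$ whose indices satisfy
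\begin{equation}\label{eq:decr}
j'=j_1\geq j_2\geq\dots\geq j_s=0 .
\end{equation}

Let $\varepsilon$ be the molecule of $Q$, of index $k'$, that has the same first core as $\tau_1$, and let $\kappa$ be the last core of $\varepsilon$. By Lemma \ref{lem:inner}, the two schemes have the same cores from the first core of $\varepsilon$ through $\kappa$, and each of these lies in a shared $E_1$-tile. So none of them is the molecule $\tau_s$, and $\kappa$ lies in $\tau_u$ for some $u<s$. The bridge of $P$ that follows $\kappa$ either lies inside $\tau_u$ or is outer of type $(j_u,j_{u+1})$. In both cases its atoms have index at most $j'$.

In $Q$ the core $\kappa$ is followed by the atoms listed by $R_{k'}$, and one of these, $\alpha$, has index $i>j'$. None of their $b$'s lies in a core of $P$: the last $E_{\phi(1)}$-tile of $\varepsilon$ is shared by (P2), and (P1) applies to the remaining $b$'s. So the $b$'s of $\alpha$ lie in the bridge of $P$ that follows $\kappa$, and therefore $\alpha$ is bad.

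Since $i>M_2$, Lemma \ref{lem:bad} shows that the bridge following $\kappa$ is the same interval in both schemes and is outer in both. Its type is $(j_u,j_{u+1})$ in $P$, and the first entry of its type in $Q$ is $k'$. As $j_u<i\leq k'$ and $i\in\cR$, we have $|R_{k'}|>|R_{j_u}|$. Lemma \ref{lem:bridge}, with the two schemes exchanged, now gives $j_u<j_{u+1}$. This contradicts \eqref{eq:decr}.
\end{proof}

\section{The first edge suffices for every ordering}\label{sec:main}

When there are multiple edges, a tile does not by itself determine the position of its parent. The next lemma deals with this.

\begin{lem}\label{lem:group}
Let $P$ and $Q$ be proper schemes, and let $v=(x,y)$ with $x\geq2$. Suppose that there are a set $S\subset\Z$ and a nonempty set $F$ of places in $B(v)$ such that, in each scheme, $S$ consists exactly of the positions that occupy the places $F$ in tiles labeled $v$. Then $P$ and $Q$ have the same tiles labeled $v$.
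\end{lem}

\begin{proof}
Since $P$ is proper, it has tiles labeled $(1,n)$ for arbitrarily large $n$. For large $n$ such a tile is longer than $B(v)$ and meets no tile of $P$ labeled $v$, so it is disjoint from $S$. No tile labeled $v$, in either scheme, has points on both sides of this interval. Moving outward from the interval, both schemes must therefore divide $S$ into the same groups of $|F|$ consecutive elements.
\end{proof}

We next treat the case left aside in Section \ref{sec:boundary}. The words $C_x$ form a rank one construction in which $a$ plays the role of the spacer. The step below in which a misalignment is propagated is of the kind used for rank one systems by Kalikow \cite[Appendix]{Kalikow}; see also \cite{AFP}.

\begin{lem}\label{lem:bounded}
If $p_\infty+q_\infty<\infty$, then there is $M$ such that any two proper schemes with the same spelling have the same $C_x$-tiles for all $x\geq M$.
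\end{lem}

\begin{proof}
Write $p=p_\infty$ and $q=q_\infty$, and choose $x_0\geq1$ with $p_{x_0}=p$ and $q_{x_0}=q$. Fix $x\geq x_0$. A proper scheme divides $\Z$ into atoms. An atom of index greater than $x$ consists of $C_x$-tiles and further letters $a$, which we call \emph{$x$-spacers}. By the choice of $x_0$ it begins and ends with $C_x$-tiles. Call a gap \emph{wide} if it contains $x$-spacers. A wide gap lies between two $C_x$-tiles, and its spacers are all of its letters except the first $q$ and the last $p$. The gap after the last $b$ of a $C_x$-tile is wide if and only if its length exceeds $p+q$. We will show that proper schemes $P$ and $Q$ with the same spelling have the same wide gaps.

Give $a$ weight $1$ and $b$ weight $-f_x$. Then $C_x$ has weight $0$, and $C_i$ has weight at most $0$ for $i\leq x$. Let $\lambda$ and $\rho$ be the largest weights of a prefix and of a suffix of $C_x$, the empty word included. Every subword of $C_x$ has weight at most $\lambda+\rho$. For $i\leq x$, the first copy of $C_i$ in $C_x$ is preceded only by $a$'s, so the prefixes of $C_i$ have weight at most $\lambda$. Likewise its suffixes have weight at most $\rho$. Consequently, in either scheme, an interval without $x$-spacers has weight at most $\lambda+\rho$.

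Number the gaps consecutively so that gap $0$ is a given wide gap of $P$. Let $g_k$ be the length of gap $k$, and put $N=N_x$. Let $u$ be the shortest suffix of $C_x$ of weight $\rho$, and let $w$ be the shortest prefix of weight $\lambda$. A subword of $C_x$ that contains all of its $b$'s has weight at most $0$, so $u$ omits the first $b$ and $w$ omits the last. Around gap $0$ the spelling contains $ua^rw$ with $r\geq1$. This word has weight greater than $\lambda+\rho$, so it contains an $x$-spacer of $Q$. Thus some gap $s$ with $|s|<N$ is wide in $Q$.

Suppose that $s\neq0$. Exchanging $P$ and $Q$ and renumbering if necessary, we may assume that $0<s<N$. If gap $t$ is wide in either scheme, then $g_{k+N}=g_k$ for $t-N<k<t$. Taking $t=s$ gives $g_N=g_0>p+q$, so gap $N$ is wide in $P$. Taking $t=N$ then gives $g_{s+N}=g_s$, so gap $s+N$ is wide in $Q$. By induction the gaps $0,N,2N,\dots$ are all wide in $P$, and $P$ has no core to the right of gap $0$. This is impossible, because a proper scheme divides $\Z$ into molecules and each molecule contains a core. So $s=0$.

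Thus $P$ and $Q$ have the same $x$-spacers for every $x\geq x_0$. For $x>x_0$, apply Lemma \ref{lem:group} with $v=(x,1)$ and with $S$ the set of $(x-1)$-spacers that are not $x$-spacers.
\end{proof}

\begin{thm}\label{thm:shape}
For every diagram of Pascal shape and every ordering $\xi$, the $1$-coding is one-to-one on $X^*_\xi$. In particular it is essentially faithful, and the partition by the first edge is a generator for every fully supported ergodic invariant probability measure.
\end{thm}

\begin{proof}
We show that two proper schemes $P$ and $Q$ with the same spelling are equal. In a proper scheme every $C_x$-tile lies in an atom of index at least $x$. So Proposition \ref{prop:atoms} and Lemma \ref{lem:bounded} give $M\geq2$ such that $P$ and $Q$ have the same tiles labeled $(x,1)$ for all $x\geq M$.

Suppose that for some $y\geq1$ they have the same tiles labeled $(x,y)$ for all $x\geq M$, and fix $x\geq M$. Let $S$ be the union of the tiles labeled $(x,y)$ that do not lie in a tile labeled $(x+1,y)$. This set is the same for both schemes, and in each it is the union of the tiles labeled $(x,y)$ whose parents are labeled $(x,y+1)$. By Lemma \ref{lem:group}, the schemes have the same tiles labeled $(x,y+1)$.

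By induction, all tiles with $x\geq M$ and $y\geq1$ are shared. Every tile of a proper scheme descends from one of these, so $P=Q$. Hence the $1$-coding is one-to-one on $X^*_\xi$. The remaining assertions follow from Proposition \ref{prop:full} and the fact that a one-to-one Borel map between standard Borel spaces has a Borel inverse on its image.
\end{proof}

For the Pascal graph itself the eventually diagonal paths need not be excluded, and neither need limits of orbits.

\begin{thm}\label{thm:pascal}
For every ordering $\xi$ of the Pascal graph, two tame schemes with the same spelling are equal. In particular, distinct paths in $X\setminus X'_\xi$ have distinct $1$-codings.
\end{thm}

\begin{proof}
Here $C_x=a^{p_x}ba^{q_x}$ with $p_x+q_x=x$, so the results of Section \ref{sec:boundary} apply. Let $M$ be as in Proposition \ref{prop:atoms}. By that proposition and (P1), a $b$ whose index in one scheme is at least $M$, whether finite or infinite, has the same index in the other. Since $C_x$ contains only one $b$, the schemes have the same $C_x$-tiles for all $x\geq M$.

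As there are no multiple edges, a tile labeled $(x,y)$ that does not lie in a tile labeled $(x+1,y)$ determines the position of its parent, which is labeled $(x,y+1)$. By induction on $y$, all tiles with $x\geq M$ and $y\geq1$ are shared. Exchanging the roles of the two coordinates, and enlarging $M$ if necessary, we find that all tiles with $y\geq M$ and $x\geq1$ are shared as well.

So at each level $n\geq2M$ all tiles with $x,y\geq1$ are shared. The other tiles of that level are single points, labeled $(n,0)$ or $(0,n)$ according as the letter there is $a$ or $b$. Hence the schemes are equal. For the last assertion, note that the two boundary paths belong to $X'_\xi$, so the scheme of a path outside $X'_\xi$ is regular.
\end{proof}

\begin{rem}
Theorem 3.4 and Question 7.1 of \cite{FPS1} also allow orbits that are continued past a maximal or minimal path by means of a consistent factoring scheme. Such an orbit contains neither boundary path, so it defines a regular scheme. Thus Theorem \ref{thm:pascal} answers the question in the form in which it was asked.
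\end{rem}

\begin{cor}\label{cor:conj}
For every ordering of the Pascal graph and every $k\geq1$, the natural factor map $\Sigma_k\to\Sigma_1$ is a topological conjugacy. Consequently there is $r$, depending on $k$ and the ordering, such that the first $k$ edges of each $\gamma\in X\setminus X'_\xi$ are determined by the terms of $\omega_1(\gamma)$ in positions $-r,\dots,r$.
\end{cor}

\begin{proof}
Define the $k$-coding of a scheme to be the sequence whose $t$-th term consists of the first $k$ edges of $\gamma_t$. Each finite block of a point of $\Sigma_k$ appears in the $k$-coding of the ordered list of paths to some vertex. By Proposition \ref{prop:full}, applied to a Bernoulli measure, some path of $X^*_\xi$ passes through that vertex, so the block appears in the $k$-coding of a regular scheme. By compactness, every point of $\Sigma_k$ is the $k$-coding of a tame scheme, and its image in $\Sigma_1$ is the spelling of that scheme. By Theorem \ref{thm:pascal} the factor map is one-to-one. It is therefore a homeomorphism, and the uniform continuity of its inverse gives $r$.
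\end{proof}

\section{The first edge does not suffice in degree three or more}\label{sec:counter}

A diagram has \emph{degree $d$} if its vertices at level $n$ are numbered $0,1,\dots,nd$, and vertex $k$ of level $n$ is joined to vertex $j$ of level $n+1$, by one or more edges, exactly when $j-d\leq k\leq j$. These are the diagrams underlying the limited scope systems of \cite{Frick}, and they are the two-variable polynomial shape diagrams of \cite{FPS2}. Degree one is Pascal shape.

\begin{thm}\label{thm:counter}
For every $d\geq3$ there is an ordered diagram of degree $d$ with two fully supported ergodic invariant probability measures $\mu$ and $\mu'$, and an isomorphism $\Phi:(X,T,\mu)\to(X,T,\mu')$, such that $\Phi\gamma\neq\gamma$ and $\omega_1(\Phi\gamma)=\omega_1(\gamma)$ for $\mu$-almost every $\gamma$. In particular the $1$-coding is not essentially faithful.
\end{thm}

\begin{proof}
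We use single edges from the root, so the basic blocks of level $1$ are the letters $0,\dots,d$. Given the blocks $W_0,\dots,W_{nd}$ of level $n$, call a word \emph{admissible for $j$} if it can be written as a product of the $W_k$ with $j-d\leq k\leq j$ and $0\leq k\leq nd$ in which each such index appears. Choosing such a product specifies the ordered edges into vertex $j$ of level $n+1$. Wherever no block is prescribed below, any admissible word may be used. The \emph{mirror image} of a formula is obtained by replacing each index $j$ at level $n$ by $nd-j$ and reversing all products.

For $1\leq i\leq d-2$ consider the relation
\begin{equation}\tag{$H_i$}
W_d=W_iY,\qquad\text{where } Y=W_{d+1}W_{i+1}W_{d+1}.
\end{equation}
We will arrange that every level $n\geq3$ satisfies $(H_1)$, the mirror image of $(H_{d-2})$, and
\begin{equation}\label{eq:pairs}
W_{kd+1}=W_{kd+2}\qquad(1\leq k\leq n-2).
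\end{equation}

\emph{Level $2$.} Let $w_0=0$, $w_{2d}=d$, and
\[
w_d=0\,1\,1\,2\,2\cdots(d-1)(d-1)\,d .
\]
For $0<k<d$, define $w_k$ and $w_{d+k}$ by cutting $w_d$ between its two letters $k$, so that $w_d=w_kw_{d+k}$. These words are admissible, and the construction is its own mirror image.

\emph{Level $3$.} For $1\leq i\leq d-2$ consider the words
\begin{gather*}
z_j=w_0w_1\cdots w_j\,w_1\quad(j=i,i+1),\qquad z_{d+1}=w_{d+1}w_dw_d\,w_2\cdots w_{d-1},\\
z_d=z_iz_{d+1}z_{i+1}z_{d+1}.
\end{gather*}
The first two are admissible as written. For $z_{d+1}$, replace one $w_d$ by $w_1w_{d+1}$. For $z_d$, replace the two occurrences of $w_1w_{d+1}$ by $w_d$. We use these formulas with $i=1$, and their mirror images with $i=d-2$. We also put $z_{d+2}=z_{d+1}$; replacing one $w_d$ by $w_2w_{d+2}$ shows that this is admissible for $d+2$. The only block that has been prescribed twice is $z_5$ when $d=3$, and both prescriptions give $w_4w_3w_3w_2$. So level $3$ has the required properties.

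\emph{From level $n\geq3$ to level $n+1$.} Denote the new blocks by $W'_j$. Suppose that $(H_i)$ holds and that $W_{d+i}=W_{d+i+1}$. Put $\Pi=W_{i+1}\cdots W_d$ and
\begin{align*}
W'_j&=W_0W_1\cdots W_j\,W_i\qquad(j=i,i+1),\\
W'_{d+1}&=Y\,W_d\,\Pi\,W_1\cdots W_{i-1},\\
W'_d&=W'_iW'_{d+1}W'_{i+1}W'_{d+1},\\
W'_{d+i}=W'_{d+i+1}&=Y\,W_d\,\Pi\,W_{d+2}^2\cdots W_{d+i}^2 .
\end{align*}
When $i=1$ the products after $\Pi$ are empty, so the two formulas for $W'_{d+1}$ agree. The words $W'_i$ and $W'_{i+1}$ are admissible as written. For $W'_{d+1}$ and $W'_{d+i}$, replace the displayed factor $W_d$ by $W_iY$. For $W'_d$, replace the two occurrences of $W_iY$ by $W_d$. For $W'_{d+i+1}$, note that the factor $W_{d+i}$ appears twice, and read one of these as $W_{d+i+1}$.

By the inductive hypothesis we can use these formulas with $i=1$, and their mirror images with $i=d-2$. The former prescribe blocks with indices at most $d+2$, and the latter blocks with indices at least $(n-1)d+1$. At level $n+1$ they give $(H_1)$, the mirror image of $(H_{d-2})$, and the cases $k=1$ and $k=n-1$ of \eqref{eq:pairs}. For $j=kd+1$ with $2\leq k\leq n-2$, put
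\begin{equation}\label{eq:middle}
W'_j=W_{j-d}W_j\,(W_{j-d+1}\cdots W_j),\qquad W'_{j+1}=W_{j-d+1}W_{j+1}\,(W_{j-d+1}\cdots W_j).
\end{equation}
These words are admissible, and they are equal by \eqref{eq:pairs}.

We make one modification at each step with $n\geq4$. Let $v_n=\lfloor n/2\rfloor d+1$. Then $W_{v_n}=W_{v_n+1}$, the index $j=v_{n+1}$ is one of those in \eqref{eq:middle}, and $v_{n+1}-v_n\in\{0,d\}$. For this $j$, insert $m_n$ factors $W_{v_n}$ at the beginning of $W'_j$ and $m_n$ factors $W_{v_n+1}$ at the beginning of $W'_{j+1}$. The two words remain admissible and equal, so the induction continues. Call the corresponding edges \emph{special}. Let $h_n$ be the length of the block at vertex $v_n$ of level $n$, and choose $m_n\geq2$ so large that $m_nh_n/h_{n+1}\geq1-2^{-n}$.

\emph{The measures.} Let $Z_n$ be the set of paths that pass through $v_n$ at level $n$ and use only special edges afterward. The sets $Z_n$ increase; call their union $Z$. Each $Z_n$ is a product of finite sets. Give it the uniform product measure, scaled to have total mass $\prod_{l\geq n}m_lh_l/h_{l+1}$. These measures are consistent and their masses tend to $1$, so they define an invariant probability measure $\mu$ on $Z$. It is ergodic by the zero-one law, and $\mu(X'_\xi)=0$ because $m_n\geq2$. It has full support, since $v_n\to\infty$ and $nd-v_n\to\infty$, so that every vertex is connected to $v_n$ for large $n$. Define $Z'$ and $\mu'$ in the same way, using the vertices $v_n+1$. Then $Z\cap Z'=\emptyset$.

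For $\gamma\in Z$, let $\Phi\gamma\in Z'$ be the path that, for all large $n$, has the same rank among the paths to $v_n+1$ as $\gamma$ has among the paths to $v_n$. This is well defined because the special edges come first at both vertices and the blocks have equal lengths. The map $\Phi$ is a Borel bijection that commutes with $T$ and carries $\mu$ to $\mu'$. It preserves the first edge, since the blocks at $v_n$ and $v_n+1$ are equal, and so it preserves the $1$-coding. Finally, a set of full measure for both $\mu$ and $\mu'$ contains both $\gamma$ and $\Phi\gamma$ for $\mu$-almost every $\gamma$.
\end{proof}

\section{Remarks, Examples, Questions}

\begin{rem}
Corollary \ref{cor:conj} does not extend to all diagrams of Pascal shape. In the reverse Euler graph there are $n+1$ edges from $(n,0)$ to $(n+1,0)$. Thus $\Sigma_2$ contains an orbit of period two that maps to the fixed point $a^\infty$. Some exceptional set is therefore needed in Theorem \ref{thm:shape}.
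\end{rem}

\begin{ex}
With multiple edges, the word carried by an outer bridge need not determine its atoms. Suppose that $C_j=aC_{j-1}$ and $C_{j+1}=C_ja$ for some $j\geq2$, so that $C_jC_j=C_{j+1}C_{j-1}$. If
\[
E_{j-1}=C_{j-1}E_{j-2},\qquad E_j=E_{j-1}C_jC_j,\qquad E_{j+1}=C_{j+1}E_j,
\]
then $R_jL_{j-2}=R_{j-1}L_{j+1}$. This can happen for infinitely many $j$, which is why the proof of Proposition \ref{prop:atoms} makes use of the blocks $G_x$.
\end{ex}

\begin{question}
Is the $1$-coding essentially faithful for every ordered diagram of degree two? This is the only degree not decided by Theorems \ref{thm:shape} and \ref{thm:counter}.
\end{question}

\begin{question}
Does Theorem \ref{thm:shape} hold for polynomial shape diagrams of degree one in three or more variables? The multiplicities in Theorem \ref{thm:counter} vary from vertex to vertex. Is the $1$-coding essentially faithful, for every ordering, when the multiplicities are the coefficients of a fixed polynomial of arbitrary degree?
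\end{question}

\end{document}
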